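\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newenvironment{pf}{\noindent{\bf Proof.}}{\enspace\vrule height5pt depth0pt width5pt\bigskip}

\newcommand{\Nb}[2]{N^{\leq #1}[#2]}
\newcommand{\dist}{{\rm dist}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}}
\newcommand{\claimpf}[1]{\smallskip\noindent{\bf Proof of Claim #1:}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

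\begin{document}

\title{A half-integral coarse Menger theorem for all graphs and length spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nguyen, Scott and Seymour showed that Menger's theorem has no coarse analog for paths that are pairwise far apart, even if any bounded number of balls of any bounded radius may be used as a separator.
Liu conjectured that the duality is restored once a ball is allowed to meet two of the paths.

We prove this conjecture.
For every $k$ there are constants $f_k$ and $c_k$ such that for any graph $G$, sets $X$ and $Y$ of vertices and positive integer $r$, either there are $k$ paths between $X$ and $Y$ no three of which meet a common ball of radius $r$, or some $f_k$ balls of radius $c_kr$ meet all paths between $X$ and $Y$.
The graph need not be finite or locally finite, and the same statement holds in every length space.
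We also show that $c_k$ must grow at least linearly with $k$, in contrast with the known results for minor-closed families.
\end{abstract}

\section{Introduction} \label{sec:intro}

By Menger's theorem, the only obstruction to finding $k$ disjoint paths between two sets of vertices of a graph\footnote{Graphs in this paper may be infinite and may have vertices of infinite degree. Paths are finite.} is a set of fewer than $k$ vertices that meets all paths between them.
Coarse graph theory asks what remains of such statements when a graph is regarded as a metric space and is seen from far away.
Disjoint objects are then replaced by objects that are far apart, and vertices by balls of bounded radius.
In this paper we prove a coarse version of Menger's theorem that needs no assumption on the graph.

Let $G$ be a graph, and let $X,Y \subseteq V(G)$.
An \emph{$X$-$Y$ path} is a path, possibly with only one vertex, from a vertex of $X$ to a vertex of $Y$.
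Following \cite{liu}, we call a set of vertices \emph{$(k,r)$-centered} if it can be covered by at most $k$ balls of radius at most $r$.

The \emph{coarse Menger conjecture} of Albrechtsen, Huynh, Jacobs, Knappe and Wollan \cite{ahjkw} and of Georgakopoulos and Papasoglu \cite{gp} predicted that if there are no $k$ $X$-$Y$ paths pairwise at distance at least $r$, then $k-1$ balls of bounded radius meet all $X$-$Y$ paths.
Both groups proved it for $k=2$.
Nguyen, Scott and Seymour \cite{nss1} refuted it for $k=3$, and they later showed that allowing more balls does not help.

\begin{theorem}[\cite{nss4}] \label{thm:nss}
For any positive integers $\ell$ and $m$, there are a finite graph $G$ and $X,Y \subseteq V(G)$ such that no three $X$-$Y$ paths are pairwise at distance at least $3$, and no $(m,\ell)$-centered set meets all $X$-$Y$ paths.
\end{theorem}

So positive results on far apart paths have to restrict the graph.
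The original conjecture is true for graphs of bounded path-width \cite{dnss} and for graphs whose cycle space is generated by cycles of bounded length \cite{a}.
Its weak form, which allows a bounded number of balls, was proved by Bla\v{z}ej, Pilipczuk and Protopapas \cite{bpp} for graphs on a fixed surface and by Liu \cite{liu} for every proper minor-closed family.
The weak form fails for graphs that exclude a fixed grid as a fat minor \cite{ad}.
For $r=2$ there are results on sparse graphs \cite{gkl,hnst}.
Rounding linear programs gives related statements about separators covered by few sets, but with losses that grow with the number of vertices \cite{ccel,klssx}.

When a duality between packing and covering fails, it can often be recovered by allowing every vertex to be used twice.
This is the case for odd cycles \cite{reed}, and for minors and topological minors of an arbitrary graph \cite{liu_half}.
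Liu proposed that the same relaxation gives a coarse Menger theorem for all graphs.

\begin{conjecture}[{\cite[Section 10]{liu}}] \label{conj:liu}
There are functions $f$ and $g$ with the following property.
For every positive integer $k$, real number $r>0$, graph $G$ and $X,Y \subseteq V(G)$, either there are $k$ $X$-$Y$ paths no three of which meet a common ball of radius $r$, or some $(f(k,r),g(k,r))$-centered set meets all $X$-$Y$ paths.
\end{conjecture}

The case $k \leq 4$ follows from the theorem on two far apart paths by using each path twice.

\subsection{Main result}

We prove Conjecture \ref{conj:liu}, with a number of balls that does not depend on $r$ and a radius that is linear in $r$.

\begin{theorem} \label{thm:main}
For every positive integer $k$, there is a positive integer $c_k$ such that for any graph $G$, subsets $X,Y$ of $V(G)$ and positive integer $r$, either
\begin{enumerate}
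\item there are $X$-$Y$ paths $Q_1,\dots,Q_k$ such that every ball of radius $r$ meets at most two of them, or
\item some $(8^{2^k},c_kr)$-centered set meets all $X$-$Y$ paths.
\end{enumerate}
\end{theorem}

For real $r$, apply the theorem to $\lceil r \rceil$.
The paths $Q_1,\dots,Q_k$ are not required to be distinct, but none of them can occur three times, so the theorem for $2k$ gives $k$ distinct paths.
By Theorem \ref{thm:nss}, ``two'' cannot be replaced by ``one''.

\subsection{Length spaces and the radius of the balls}

A metric space is a \emph{length space} if the distance between any two points is the infimum of the lengths of the rectifiable curves joining them.
Since Theorem \ref{thm:main} does not require local finiteness, it extends to all such spaces, and in particular to connected Riemannian manifolds of every dimension.

\begin{corollary} \label{cor:length}
Let $k$ be a positive integer, and let $r>0$.
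For any subsets $X$ and $Y$ of a length space, either there are $k$ rectifiable curves from $X$ to $Y$ such that every closed ball of radius $r$ meets at most two of them, or at most $8^{2^k}$ closed balls of radius $2c_kr$ together meet all curves from $X$ to $Y$.
\end{corollary}

In Liu's theorem on minor-closed families \cite{liu}, the radius of the balls does not depend on $k$.
Our second theorem shows that this is impossible in general, however many balls are allowed.

\begin{theorem} \label{thm:lower}
For any positive integers $\ell,m,r$, there are a finite graph $G$ and $X,Y \subseteq V(G)$ such that among any $2\ell+3$ $X$-$Y$ paths some three meet a common ball of radius $r$, and no $(m,\ell r)$-centered set meets all $X$-$Y$ paths.
\end{theorem}

Hence all functions $f,g$ that satisfy Conjecture \ref{conj:liu} have $g(k,r) > \lfloor (k-3)/2 \rfloor \cdot r$ for all integers $k \geq 5$ and $r \geq 1$.

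\section{Proof sketch and organization of this paper} \label{sec:sketch}

We choose the paths $Q_1,Q_2,\dots$ one at a time, and we never change a path once it is chosen.
Let $Z$ be the set of vertices at which a chosen path comes within distance $2r$ of an earlier one.
A new path is acceptable if it stays away from $Z$, so we must prevent the neighborhood of $Z$ from separating $X$ and $Y$.
As a certificate we keep a \emph{reserve}.
This is a family of boundedly many $X$-$Y$ paths, all far from $Z$, such that every large ball meets only a small fraction of them.

\subsection{Straight sequences}

Each of our paths is a shortest path in a graph obtained from $G$ by deleting some vertices near the earlier paths.
The union of boundedly many such paths is one-dimensional in a strong sense.
At every large scale it can be covered by connected sets of bounded diameter so that each ball meets at most two of the sets (Lemma \ref{lem:cells}).
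Applying Menger's theorem to these sets repeatedly gives either a hitting set or the first reserve.

\subsection{Taking one path out of the reserve}

Let $H$ be the union of the paths chosen so far.
The main step is to turn the reserve into a new path $Q$ and a new reserve that are far from each other \emph{near $H$}.
They may come close elsewhere, and Theorem \ref{thm:nss} shows that this cannot be avoided.

Near $H$, we reroute the reserve so that it runs inside a fat minor model, where disjoint paths are automatically far apart.
Away from $H$, we divide a neighborhood of the reserve into connected regions in $n$ different ways.
Each region meets few paths of the reserve, and each small ball is cut by at most four of the $n$ divisions.
Contracting the regions gives $n$ auxiliary graphs.
If we take $n$ disjoint paths in each of them, then we obtain a new reserve, because a small ball can meet many of these paths in only four of the graphs.

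It remains to find one path $Q$ that, inside the model, avoids $n$ disjoint paths in all $n$ graphs at once.
We grow the collection of branch sets given to $Q$, starting from $X$.
In each auxiliary graph, the branch sets that cannot be given away all lie behind one small separator.
Some path of the old reserve avoids all $n$ separators, and it leads either to $Y$ or to a further branch set that can be given away.

\subsection{Earlier ideas and organization}

The proofs for two paths in \cite{ahjkw,gp,nss1} also begin by deleting a neighborhood of a shortest path.
The proof of Lemma \ref{lem:cells} adapts the absorption argument behind the finite union theorem for asymptotic dimension (see \cite{bd}).
Fat minor models were used as frames for far apart paths by Distel, Giocanti, Hodor, Legrand-Duchesne and Micek \cite{dghlm}.
Growing a connected set while rerouting outside it goes back to Tutte's work on non-separating cycles \cite{tutte}.
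Our lower bound borrows from \cite{nss4} the idea of a recursive construction with one vertex on top.

Section \ref{sec:prep} contains the tools.
We construct the first reserve in Section \ref{sec:first} and carry out the main step in Section \ref{sec:step}.
Theorem \ref{thm:main} and Corollary \ref{cor:length} are proved in Section \ref{sec:main}, and Theorem \ref{thm:lower} in Section \ref{sec:lower}.
Section \ref{sec:conclusion} lists some open problems.

\section{Preparation} \label{sec:prep}

\subsection{Notation}

We write $\NN=\{1,2,\dots\}$, $\NN_0=\NN \cup \{0\}$ and $[t]=\{1,\dots,t\}$.
In Sections \ref{sec:prep}--\ref{sec:main}, $G$ is a graph and $X,Y \subseteq V(G)$.
No constant depends on $G$, $X$ or $Y$, and distances are measured in $G$ unless we say otherwise.
We often identify a path with its vertex-set.

For $S \subseteq V(G)$, let $\Nb{s}{S}$ be the set of vertices at distance at most $s$ from $S$.
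So $\Nb{s}{x}$ is the ball of radius $s$ centered at a vertex $x$.
The distance to the empty set is infinite.
A set of vertices is \emph{connected} if it induces a non-empty connected subgraph, and its \emph{inner diameter} is the diameter of this subgraph.
Two sets \emph{touch} if they intersect or some edge joins them.
A \emph{geodesic} of a graph is a shortest path between its ends in that graph.

Families may have repeated members.
A family of sets or paths has \emph{congestion at most $q$ at radius $s$} if every ball of radius $s$ meets at most $q$ of its members.

\subsection{The last minimum separator}

We use Menger's theorem in the following form, which is also valid for infinite graphs (see \cite[Chapter 8]{diestel}).
If $K$ is a graph, $S,T \subseteq V(K)$ and $n \in \NN$, then either $K$ has $n$ disjoint $S$-$T$ paths, or some set of fewer than $n$ vertices meets all $S$-$T$ paths.
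The next lemma is a standard consequence.

\begin{lemma} \label{lem:last}
Let $K$ be a graph with $n$ disjoint $S$-$T$ paths.
Then there is $Z \subseteq V(K)$ with $|Z| \leq n$ such that for every vertex $v$, if $K-Z$ contains a path from $v$ to $T$, then $K-v$ has $n$ disjoint $S$-$T$ paths.
\end{lemma}

\begin{pf}
Let $L_1,\dots,L_n$ be disjoint $S$-$T$ paths, oriented from $S$ to $T$.
A \emph{cut} is a set of $n$ vertices meeting all $S$-$T$ paths, so a cut consists of one vertex from each $L_i$.
By Menger's theorem, if $K-v$ does not have $n$ disjoint $S$-$T$ paths, then $v$ lies in a cut.
If there is no cut, take $Z=\emptyset$.
Otherwise, let $Z$ be a cut for which the sum of the positions of its vertices on $L_1,\dots,L_n$ is maximum.

Let $Z'$ be any cut.
Let $Z''$ consist of the last vertex of $L_i$ in $Z \cup Z'$, for each $i$.
Consider a path $P$ from $Z \cup Z'$ to $T$, and let $u$ be its last vertex in $Z \cup Z'$, say $u \in L_i$.
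If $u \notin Z''$, then one of $Z,Z'$ has its vertex on $L_i$ strictly after $u$.
Following $L_i$ up to $u$ and then following $P$ gives a walk from $S$ to $T$ avoiding this cut, which is impossible.
So every path from $Z \cup Z'$ to $T$ meets $Z''$.
Hence $Z''$ is a cut, and $Z''=Z$ by maximality.
Therefore every path from a vertex of a cut to $T$ meets $Z$.
\end{pf}

\subsection{Straight sequences}

Let $\rho \in \NN$.
A sequence $(Q_1,\dots,Q_m)$ of paths in $G$ is \emph{$\rho$-straight} if for every $j \in [m]$, there is $F_j \subseteq \Nb{\rho}{Q_1 \cup \dots \cup Q_{j-1}}$ such that $Q_j$ is a geodesic of $G-F_j$.
The empty sequence is $\rho$-straight, and a $\rho$-straight sequence is $\rho'$-straight for every $\rho' \geq \rho$.

\begin{lemma} \label{lem:straighten}
Let $(Q_1,\dots,Q_m)$ be a $\rho$-straight sequence with union $H$, and let $P$ be an $X$-$Y$ path.
Then there is an $X$-$Y$ path $Q$ such that $(Q_1,\dots,Q_m,Q)$ is $\rho$-straight and $Q \cap \Nb{\rho}{H} \subseteq P$.
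\end{lemma}

\begin{pf}
Let $F=\Nb{\rho}{H}-V(P)$, and let $Q$ be a geodesic of $G-F$ between the ends of $P$.
\end{pf}

We say that $Q$ is obtained by \emph{straightening} $P$.

\begin{lemma} \label{lem:cells}
Let $(Q_1,\dots,Q_m)$ be a $\rho$-straight sequence with union $H$, and let $s \geq \rho$ be an integer.
Then there is a finite family $\C$ of connected sets such that
\begin{enumerate}
\item the union of $\C$ contains $\Nb{s}{H}$,
\item every member of $\C$ has inner diameter at most $25^ms$, and
\item $\C$ has congestion at most $2$ at radius $s$.
\end{enumerate}
\end{lemma}

\begin{pf}
We use induction on $m$, taking $\C=\emptyset$ when $m=0$.
Let $m \geq 1$.
Apply the inductive hypothesis to $(Q_1,\dots,Q_{m-1})$ and $22s$ to obtain a family $\C'$, and let $K$ be its union.
Then $Q_m$ is a geodesic of $G-F$ for some $F \subseteq K$.

Divide $Q_m$ into consecutive disjoint subpaths, called \emph{pieces}, each with exactly $12s$ vertices except that the last may have fewer.
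A piece is \emph{near} if its distance to $K$ is at most $8s$, and \emph{far} otherwise.
For each near piece, choose a shortest path from it to $K$, called its \emph{connector}, and choose a member of $\C'$ containing the end of the connector in $K$.
Add the piece and its connector to this member.
Let $\D$ consist of the members of $\C'$, enlarged in this way, and the far pieces.
The members of $\D$ are connected and cover $H$.
Every vertex of an enlarged member is joined to the original member by a path of length at most $20s$ inside the enlarged member.

\claim{1} $\D$ has congestion at most $2$ at radius $2s$.

\claimpf{1}
Let $x \in V(G)$.
First assume $\dist(x,K) \leq 6s$.
Then $\Nb{2s}{x}$ meets no far piece.
If it meets an enlarged member, then $\Nb{22s}{x}$ meets the original member, and this happens for at most two members.

Now assume $\dist(x,K)>6s$.
Suppose that $\Nb{2s}{x}$ contains a vertex $y$ of a connector.
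Then $\dist(y,K)>4s$, and the connector has length at most $8s$, so $y$ is at distance less than $4s$ from the corresponding piece.
Hence every member of $\D$ meeting $\Nb{2s}{x}$ is a piece that meets $\Nb{6s}{x}$ or has received such a piece.
The ball $\Nb{6s}{x}$ is disjoint from $F$, so any two vertices of $Q_m$ in it are at distance at most $12s$ in $G-F$, and hence along $Q_m$.
So they lie in equal or consecutive pieces, and at most two pieces meet $\Nb{6s}{x}$.
$\Box$

\medskip

Let $\C$ consist of the sets $\Nb{s}{D}$ for $D \in \D$.
Statement 1 is clear, and Statement 3 follows from Claim 1.
A set that comes from a far piece has inner diameter at most $14s$.
The other sets exist only if $m \geq 2$, and they have inner diameter at most $22 \cdot 25^{m-1}s+42s \leq 25^ms$.
\end{pf}

\subsection{Fat networks}

Let $\sigma \in \NN$.
A \emph{$\sigma$-fat network} consists of finitely many connected sets, called \emph{nodes}, and finitely many paths, called \emph{links}, such that
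\begin{itemize}
\item the two ends of every link lie in two distinct nodes, which the link is said to \emph{join},
\item any two nodes, and any two links, are at distance greater than $\sigma$, and
\item every link is at distance greater than $\sigma$ from every node other than the two it joins.
\end{itemize}
In other words, it is a fat minor model of a finite multigraph.
We show that a locally bounded family of geodesics can be traced by a fat network.

\begin{lemma} \label{lem:network}
For every $M \in \NN$, there is $a \in \NN$ such that the following holds for all $\sigma,\lambda \in \NN$ with $\lambda \geq a\sigma$.
Let $\Sigma$ be a finite family of geodesics of $G$, each of length at most $\lambda$, with congestion at most $M$ at radius $2\lambda$.
Then there is a $\sigma$-fat network such that
\begin{enumerate}
\item every link is a subpath of a member of $\Sigma$, and every node is contained in a ball of radius $\lambda$ centered on a member of $\Sigma$, and
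\item for every $\gamma \in \Sigma$, there is a sequence of nodes, each meeting $\Nb{2\lambda}{\gamma}$, such that the first contains one end of $\gamma$, the last contains the other end, and any two consecutive nodes are joined by a link.
\end{enumerate}
\end{lemma}

\begin{pf}
Let $t=7M^{M+1}$, and define $a=2 \cdot 10^t$.

\step{Step 1: merging the geodesics.}
Every $\gamma \in \Sigma$ is within distance $\sigma$ of at most $M-1$ other members, as they all meet the ball of radius $2\lambda$ centered at an end of $\gamma$.
So we can color $\Sigma$ with the colors $1,\dots,M$ so that members within distance $\sigma$ of each other have different colors.

We treat the members in increasing order of color.
For each member $\gamma$ we define some disjoint subpaths of $\gamma$, called its \emph{strands}, and a sequence of vertices, called its \emph{route}.
A strand is \emph{old} for $\gamma$ if it belongs to a member of smaller color and is within distance $\sigma$ of $\gamma$.
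Traverse $\gamma$ from one end, and let $v$ be the current vertex.
\begin{itemize}
\item If $v$ is within distance $\sigma$ of some old strand $e$, let $w$ be the last vertex of $\gamma$ within distance $\sigma$ of $e$.
Choose $v',w' \in e$ within distance $\sigma$ of $v,w$, respectively, and append $v,v',w',w$ to the route.
\item Otherwise, take the longest subpath of $\gamma$ that goes forward from $v$ and has no vertex within distance $\sigma$ of an old strand.
Declare it a strand of $\gamma$, let $w$ be its last vertex, and append $v,w$ to the route.
\end{itemize}
In both cases we continue with the successor of $w$ on $\gamma$, if there is one.
Call the vertices of the routes \emph{marks}.
The construction has the following properties.
\begin{itemize}
\item[(i)] Strands of different members are at distance greater than $\sigma$. In particular, all strands are pairwise disjoint. The ends of every strand are marks.
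\item[(ii)] The route of $\gamma$ goes from one end of $\gamma$ to the other and lies in $\Nb{\sigma}{\gamma}$. Two consecutive marks on it are within distance $\sigma$ of each other, or lie on a common strand that is within distance $\sigma$ of $\gamma$.
\end{itemize}

The first case occurs at most once for each old strand, and the second never occurs twice in a row.
So if there are $b$ old strands for $\gamma$, then $\gamma$ has at most $b+1$ strands and at most $6b+2$ marks.
By induction on $i$, a member of color $i$ has $b \leq (M-1)M^{i-1}$, and hence has at most $M^i$ strands and at most $6M^i$ marks.
Call the strands and the marks \emph{objects}.
A ball of radius $\lambda$ meets objects of at most $M$ members, so it meets at most $t$ objects.

\step{Step 2: the nodes.}
Let $p$ be a mark.
The numbers of objects meeting the balls $\Nb{2 \cdot 10^i\sigma}{p}$, for $0 \leq i \leq t$, form a nondecreasing sequence in $[t]$, so two consecutive ones are equal.
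Hence there is an integer $\tau_p$ with $2\sigma \leq \tau_p \leq \lambda/10$ such that
\begin{itemize}
\item[(iii)] every object meeting $\Nb{10\tau_p}{p}$ meets $\Nb{\tau_p}{p}$.
\end{itemize}
Go through the marks in nonincreasing order of $\tau_p$, and \emph{select} $p$ if $\Nb{5\tau_p}{p}$ is disjoint from the corresponding balls of the marks selected before.
If a mark $p'$ is not selected, then $\dist(p,p') \leq 5\tau_p+5\tau_{p'} \leq 10\tau_p$ for some selected $p$.
So by (iii), every mark lies in $\Nb{\tau_p}{p}$ for some selected $p$.

For a selected mark $p$ and a strand $e$, let $e_p$ be the minimal, possibly empty, subpath of $e$ containing $e \cap \Nb{2\tau_p}{p}$.
Define the node $B_p$ to be the union of $\Nb{2\tau_p}{p}$ and all the paths $e_p$.
It is connected.
Since strands are geodesics, $e_p$ has length at most $4\tau_p$, and so $B_p \subseteq \Nb{4\tau_p}{p}$.
Distinct selected marks $p,p'$ have distance greater than $5\tau_p+5\tau_{p'}$, so
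\begin{itemize}
\item[(iv)] every node other than $B_p$ is at distance greater than $5\tau_p+\sigma$ from $p$.
\end{itemize}
In particular, any two nodes are at distance greater than $\sigma$.

\step{Step 3: the links.}
By (i), $e \cap B_p=e_p$ for every strand $e$ and selected mark $p$, and both ends of $e$ lie in nodes.
The non-empty paths $e_p$ occur along $e$ in some order.
Define the links on $e$ to be the subpaths from the last vertex of one of them to the first vertex of the next.

By (i), links on different members of $\Sigma$ are at distance greater than $\sigma$.
Let $R$ and $R'$ be links on the same member $\gamma$, with $R$ before $R'$, and let $e$ be the strand containing $R$.
The last vertex $u$ of $R$ is the first vertex of some $e_p$.
Its predecessor on $e$ is outside $\Nb{2\tau_p}{p}$, so $\dist(u,p)=2\tau_p$.
By (iii), $e_p$ has a vertex $z$ in $\Nb{\tau_p}{p}$, and $R'$ does not start before $z$.
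Since $\gamma$ is a geodesic, $\dist(R,R') \geq \dist(u,z) \geq \tau_p>\sigma$.

Next, suppose that a link $R$ on a strand $e$ has a vertex $y$ within distance $\sigma$ of a node $B_p$ that contains no end of $R$.
Then $\dist(y,p) \leq 4\tau_p+\sigma$, so by (iii), $e$ has a vertex $z$ in $\Nb{\tau_p}{p}$.
The subpath of $e$ between $y$ and $z$ has length at most $5\tau_p+\sigma$.
So each of its vertices $v$ satisfies
$$2\,\dist(v,p) \leq \dist(v,y)+\dist(y,p)+\dist(v,z)+\dist(z,p) \leq 10\tau_p+2\sigma.$$
But $z \notin R$, so this subpath contains an end of $R$, which lies in a node other than $B_p$.
This contradicts (iv).
Hence we have a $\sigma$-fat network.

Statement 1 holds because all marks lie on members of $\Sigma$.
For Statement 2, follow the route of $\gamma$ and use (ii).
Two marks within distance $\sigma$ of each other lie in the same node, since one is in some $\Nb{\tau_p}{p}$ with $p$ selected and then the other is in $\Nb{2\tau_p}{p}$.
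If two consecutive marks lie on a strand $e$ within distance $\sigma$ of $\gamma$, then the nodes met by $e$ between them are successively joined by links, and $e \subseteq \Nb{2\lambda}{\gamma}$.
\end{pf}

\section{The first reserve} \label{sec:first}

\begin{lemma} \label{lem:first}
For any $n,s \in \NN$, either there is a family of $n^2$ $X$-$Y$ paths with congestion at most $3n$ at radius $s$, or some $(n-1,2 \cdot 25^{n^2}s)$-centered set meets all $X$-$Y$ paths.
\end{lemma}

\begin{pf}
Assume that the second outcome does not hold.
We build a $2s$-straight sequence of $X$-$Y$ paths in $n$ rounds, adding $n$ paths in each round.

At the start of a round, let $H$ be the union of the sequence so far, and let $\C$ be given by Lemma \ref{lem:cells} for this sequence and the integer $2s$.
Define a graph $K$ whose vertices are the members of $\C$ and $n$ copies of $\{v\}$ for each vertex $v$ of $G$ outside the union of $\C$.
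Two vertices of $K$ are adjacent if they touch.
Let $S$ and $T$ be the sets of vertices of $K$ that meet $X$ and $Y$, respectively.

Suppose that a set $Z$ of fewer than $n$ vertices meets all $S$-$T$ paths in $K$.
Then $Z$ misses a copy of each of the singletons.
So an $X$-$Y$ path disjoint from the members of $\C$ in $Z$ would give a walk from $S$ to $T$ in $K-Z$.
Hence these members together meet all $X$-$Y$ paths, and the second outcome holds, a contradiction.

So $K$ has $n$ disjoint $S$-$T$ paths.
The union of the sets on the $i$-th of them contains an $X$-$Y$ path $P_i$.
Straighten $P_1,\dots,P_n$ in turn, and append the results to the sequence.
Each vertex of the $i$-th new path in $\Nb{2s}{H}$ lies on $P_i$, and hence in a member of $\C$ on the $i$-th path of $K$.
A ball of radius $s$ that meets $H$ is contained in $\Nb{2s}{H}$ and meets at most two members of $\C$.
So it meets at most two of the new paths.

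Thus a ball of radius $s$ meets at most $n$ paths from the first round in which it meets any, and at most two from each later round.
The total is at most $3n$.
\end{pf}

\section{Taking one path out of the reserve} \label{sec:step}

The following lemma is the core of the proof.
Its last statement ensures that the new paths continue to avoid the places near $H$ that the old paths avoided.

\begin{lemma} \label{lem:step}
For any $j \in \NN_0$ and $m,n,q \in \NN$ with $(q+1)n^2<m$, there is $c \in \NN$ such that the following holds for every $s \in \NN$.
Let $(Q_1,\dots,Q_j)$ be an $s$-straight sequence with union $H$, and let $\PP$ be a family of $m$ $X$-$Y$ paths with congestion at most $q$ at radius $cs$.
Then there are an $X$-$Y$ path $Q$ and a family $\PP^*$ of $n^2$ $X$-$Y$ paths such that
\begin{enumerate}
\item $\PP^*$ has congestion at most $7n$ at radius $s$,
\item every member of $\PP^*$ is at distance greater than $s$ from $Q \cap \Nb{s}{H}$, and
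\item every vertex of $\Nb{s}{H}$ that lies on $Q$ or on a member of $\PP^*$ is within distance $(c-1)s$ of some member of $\PP$.
\end{enumerate}
\end{lemma}

\begin{pf}
Let $M=10 \cdot 25^jm$, and let $a$ be the integer given by Lemma \ref{lem:network} for $M$.
Let
$$\lambda=(2a+2n+2)s, \qquad \rho=4\lambda, \qquad D=25^j\rho, \qquad D^*=25^{j+m}\rho,$$
and define $c=3D^*/s$.
Note that $c$ is an integer that does not depend on $s$.
Let $P_1,\dots,P_m$ be the members of $\PP$.

\step{Step 1: making the paths short near $H$.}

\claim{1} For every $h \in [m]$, there is an $X$-$Y$ path $P'_h \subseteq \Nb{D}{P_h}$ such that every ball of radius $\rho$ contains at most $2(D+1)$ vertices of $P'_h \cap \Nb{\rho}{H}$.

\claimpf{1}
Let $\C$ be given by Lemma \ref{lem:cells} for $(Q_1,\dots,Q_j)$ and $\rho$.
Traverse $P_h$ from its end in $X$.
Whenever the current vertex $v$ lies in $\Nb{\rho}{H}$, choose $C \in \C$ containing $v$.
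Replace the subpath of $P_h$ from $v$ to its last vertex in $C$ by a path of length at most $D$ inside $C$, and continue with the next vertex of $P_h$.
This gives a walk from $X$ to $Y$ in $\Nb{D}{P_h}$ whose vertices in $\Nb{\rho}{H}$ all lie on the inserted paths.
No member of $\C$ is chosen twice, and a ball of radius $\rho$ meets at most two members.
So any $X$-$Y$ path contained in this walk is as required.
$\Box$

\step{Step 2: a cover by sets that are close to few paths.}
Straighten $P'_1,\dots,P'_m$ in turn to obtain $X$-$Y$ paths $P''_1,\dots,P''_m$ such that $(Q_1,\dots,Q_j,P''_1,\dots,P''_m)$ is $\rho$-straight.
Let $V_h=V(P''_h)-V(P'_h)$.
By Lemma \ref{lem:straighten}, $V_h$ is at distance greater than $\rho$ from $H \cup P''_1 \cup \dots \cup P''_{h-1}$.
Hence
\begin{itemize}
\item[(i)] $P''_h \cap \Nb{\rho}{H} \subseteq P'_h$ for every $h \in [m]$, and
\item[(ii)] the sets $V_1,\dots,V_m$ are pairwise at distance greater than $4\lambda$.
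\end{itemize}

\claim{2} There is a family $\U$ of sets of vertices that covers $P''_1 \cup \dots \cup P''_m$ and has congestion at most $4$ at radius $\lambda$, such that for every $U \in \U$, the set $\Nb{\lambda}{U}$ meets at most $q+1$ of the paths $P''_1,\dots,P''_m$.

\claimpf{2}
Let $\C^*$ be given by Lemma \ref{lem:cells} for $(Q_1,\dots,Q_j,P''_1,\dots,P''_m)$ and $\rho$.
Divide each $C \in \C^*$ into the sets $C \cap \Nb{\lambda}{V_h}$ for $h \in [m]$ and the set $C-\bigcup_{h \in [m]}\Nb{\lambda}{V_h}$.
Let $\U$ be the family of all non-empty sets so obtained.
A ball of radius $\lambda$ meets at most two members of $\C^*$, and by (ii) it meets at most one of the sets $\Nb{\lambda}{V_h}$.
So it meets at most four members of $\U$.

Let $U \in \U$.
By (ii) and the definition of $\U$, the set $\Nb{\lambda}{U}$ meets at most one $V_h$.
Fix $u \in U$.
If $\Nb{\lambda}{U}$ meets $P'_h$, then $\dist(u,P_h) \leq D^*+\lambda+D \leq cs$, and this holds for at most $q$ indices $h$.
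Since $P''_h \subseteq P'_h \cup V_h$, the claim follows.
$\Box$

\step{Step 3: a fat network near $H$.}
Divide each $P''_h$ into consecutive edge-disjoint subpaths, called \emph{segments}, each of length $\lambda$ except that the last may be shorter.
(A one-vertex path is a single segment.)
A segment is \emph{inner} if it meets $\Nb{\lambda}{H}$, and \emph{outer} otherwise.
By (i), the vertices of an inner segment of $P''_h$ lie in $P'_h \cap \Nb{\rho}{H}$.
For each inner segment choose a geodesic of $G$ with the same ends, and let $\Sigma$ be the family of these geodesics.

If a ball $\Nb{2\lambda}{x}$ meets the geodesic chosen for an inner segment, then the segment is contained in $\Nb{\rho}{x}$.
We have $2(D+1) \leq 9 \cdot 25^j\lambda$, so by Claim 1 this happens for at most $9 \cdot 25^j+1$ segments of each $P''_h$.
Hence $\Sigma$ has congestion at most $M$ at radius $2\lambda$.
Fix a $2s$-fat network given by Lemma \ref{lem:network} for $\Sigma$.
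Every vertex of a member of $\Sigma$ is within distance $\lambda$ of some $P'_h$, so
\begin{itemize}
\item[(iii)] every vertex of a node or a link is within distance $2\lambda+D \leq (c-1)s$ of some member of $\PP$.
\end{itemize}

For $h \in [m]$, list the segments of $P''_h$ in order from $X$ to $Y$.
Replace each inner segment by the sequence of nodes given by Statement 2 of Lemma \ref{lem:network} for its geodesic, read in the same direction.
Call the resulting sequence of nodes and outer segments $I_h$.
Its first term meets $X$ and its last term meets $Y$.
Any two consecutive terms are nodes joined by a link, or they both contain the common end of two consecutive segments.

Let $B$ be a node, contained in $\Nb{\lambda}{x}$ say.
If $B$ occurs in $I_h$, then $B$ meets $\Nb{2\lambda}{\gamma}$ for some $\gamma \in \Sigma$ with ends on $P'_h$, so $\dist(x,P_h) \leq 4\lambda+D \leq cs$.
Hence
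\begin{itemize}
\item[(iv)] every node occurs in at most $q$ of the sequences $I_1,\dots,I_m$.
\end{itemize}

\step{Step 4: the auxiliary graphs.}
Let $O$ be the union of all outer segments.
For $i \in [n]$, define the \emph{$i$-type} of a vertex $x$ of $G$ to be
$$\{U \in \U: \dist(x,U \cap O) \leq 2is\}.$$
An \emph{$i$-region} is the vertex-set of a component of the subgraph induced by all vertices of some fixed non-empty $i$-type.
For each $i$, the $i$-regions are pairwise disjoint connected sets, and they cover $O$.
Each of them is contained in $\Nb{2ns}{U \cap O}$ for some $U \in \U$.
Since $\dist(O,H)>\lambda \geq 2ns+2s$, Claim 2 gives that
\begin{itemize}
\item[(v)] every $i$-region meets at most $q+1$ of the paths $P''_1,\dots,P''_m$, and no $i$-region or outer segment meets $\Nb{2s}{H}$.
\end{itemize}

\claim{3} For every $x \in V(G)$, there are at most four $i \in [n]$ such that $\Nb{s}{x}$ meets more than one $i$-region.

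\claimpf{3}
Call $i$ \emph{bad} if $(2i-1)s<\dist(x,U \cap O) \leq (2i+1)s$ for some $U \in \U$.
Such a set $U$ meets $\Nb{\lambda}{x}$ and accounts for only one $i$.
So at most four indices are bad, by Claim 2.
If $i$ is not bad, then all vertices of $\Nb{s}{x}$ have the same $i$-type.
As this ball is connected, it then meets at most one $i$-region.
$\Box$

\medskip

For $i \in [n]$, let $K_i$ be the graph whose vertices are the nodes and the $i$-regions.
Two nodes are adjacent if a link joins them, and an $i$-region is adjacent to each node and each other $i$-region that it touches.
Let $X_i$ and $Y_i$ be the sets of vertices of $K_i$ that meet $X$ and $Y$, respectively.

For $h \in [m]$, replace each outer segment in $I_h$ by the list of the $i$-regions containing its successive vertices, and suppress immediate repetitions.
This gives a walk $W_{h,i}$ in $K_i$ from $X_i$ to $Y_i$, which visits the nodes in the same order as $I_h$.
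By (iv) and (v),
\begin{itemize}
\item[(vi)] every vertex of $K_i$ lies on at most $q+1$ of the walks $W_{1,i},\dots,W_{m,i}$.
\end{itemize}

\step{Step 5: the path $Q$.}
Let $\A$ be a set of nodes.
An \emph{$\A$-chain} is a finite sequence of outer segments and members of $\A$ such that the first term meets $X$, and any two consecutive terms intersect or are nodes joined by a link.
We say that $\A$ is \emph{admissible} if
\begin{itemize}
\item every member of $\A$ is the last term of an $\A$-chain, and
\item $K_i-\A$ has $n$ disjoint $X_i$-$Y_i$ paths for every $i \in [n]$.
\end{itemize}
By (vi), a set of fewer than $n$ vertices of $K_i$ misses one of the walks $W_{h,i}$.
So the empty set is admissible by Menger's theorem.
There are finitely many nodes, so we can let $\A$ be a maximal admissible set.

\claim{4} There is an $\A$-chain whose last term meets $Y$.

\claimpf{4}
For each $i \in [n]$, let $Z_i$ be given by Lemma \ref{lem:last} for the graph $K_i-\A$ and the sets $X_i-\A$ and $Y_i-\A$.
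By (vi), at most $n(q+1)$ of the walks $W_{1,i},\dots,W_{m,i}$ meet $Z_i$.
Since $n^2(q+1)<m$, there is $h \in [m]$ such that $W_{h,i}$ avoids $Z_i$ for every $i \in [n]$.

Let $J$ be the part of $I_h$ after its last term in $\A$, or all of $I_h$ if it has no term in $\A$.
In the first case let $J_0$ be an $\A$-chain ending at that term, and in the second let $J_0$ be the empty sequence.

Suppose that $J$ contains a node, and let $B$ be the first one.
Then $B \notin \A$, and $J_0$ followed by the part of $J$ up to $B$ is an $(\A \cup \{B\})$-chain ending at $B$.
For every $i \in [n]$, the part of $W_{h,i}$ that starts at this occurrence of $B$ is a walk to $Y_i$ avoiding $\A \cup Z_i$.
So $K_i-(\A \cup \{B\})$ has $n$ disjoint $X_i$-$Y_i$ paths, by the choice of $Z_i$.
Hence $\A \cup \{B\}$ is admissible, a contradiction.

Therefore $J$ contains only outer segments, and $J_0$ followed by $J$ is the desired chain.
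$\Box$

\medskip

By Claim 4, there is an $X$-$Y$ path $Q$ contained in the union of the outer segments, the nodes in $\A$, and the links that join two nodes in $\A$.

For each $i \in [n]$, fix $n$ disjoint $X_i$-$Y_i$ paths in $K_i-\A$.
For each of them, take its nodes and $i$-regions together with one link for each of its edges between two nodes.
The union of these sets is connected and meets $X$ and $Y$, so it contains an $X$-$Y$ path.
Let $\PP^*_i$ be the family of the $n$ paths so obtained, and let $\PP^*$ be the union of the families $\PP^*_1,\dots,\PP^*_n$.

A ball of radius $s$ meets at most one node and at most one link, since the network is $2s$-fat.
Each node, link and $i$-region is used for at most one member of $\PP^*_i$.
So by Claim 3, the ball meets at most three members of $\PP^*_i$ for all but at most four indices $i$.
Hence it meets at most $3n+4n$ members of $\PP^*$, which proves Statement 1.

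By (v), every vertex of $Q$ in $\Nb{2s}{H}$ lies in a node in $\A$ or on a link joining two nodes in $\A$.
Likewise, every vertex of a member of $\PP^*$ in $\Nb{2s}{H}$ lies in a node outside $\A$ or on a link joining two nodes outside $\A$.
As the network is $2s$-fat, vertices of these two kinds are at distance greater than $2s$.
Every vertex within distance $s$ of $Q \cap \Nb{s}{H}$ lies in $\Nb{2s}{H}$, so Statement 2 follows.
Statement 3 follows from the same description and (iii).
\end{pf}

\section{Proof of the main result} \label{sec:main}

\subsection{Graphs}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
Let $n_k=1$, and let $n_j=8n_{j+1}^2$ for $0 \leq j \leq k-1$.
Then $n_0=8^{2^k-1}$, and $(7n_j+1)n_{j+1}^2<n_j^2$ for $0 \leq j \leq k-1$.
Let $b_j$ be the integer $c$ given by Lemma \ref{lem:step} for $(j,m,n,q)=(j,n_j^2,n_{j+1},7n_j)$.
Let $s_k=2r$, and let $s_j=b_js_{j+1}$ for $0 \leq j \leq k-1$.
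Define $c_k=4 \cdot 25^{n_0^2}b_0b_1 \cdots b_{k-1}$, so that $c_kr=2 \cdot 25^{n_0^2}s_0$.

Assume that the second outcome of the theorem does not hold.
We construct $X$-$Y$ paths $Q_1,\dots,Q_k$ and families $\PP_0,\dots,\PP_k$.
Write
$$H_j=Q_1 \cup \dots \cup Q_j \qquad \text{and} \qquad Z_j=\bigcup_{i \in [j]}\big(Q_i \cap \Nb{2r}{H_{i-1}}\big),$$
so that $Z_j \subseteq H_j$.
We maintain the following for $0 \leq j \leq k$.
\begin{itemize}
\item[(i)] $(Q_1,\dots,Q_j)$ is $2r$-straight and has congestion at most $2$ at radius $r$.
\item[(ii)] $\PP_j$ is a family of $n_j^2$ $X$-$Y$ paths with congestion at most $7n_j$ at radius $s_j$.
\item[(iii)] Every member of $\PP_j$ is at distance greater than $s_j$ from $Z_j$.
\end{itemize}
Since $Z_0=\emptyset$, Lemma \ref{lem:first} for $(n,s)=(n_0,s_0)$ gives $\PP_0$.

Assume that (i)--(iii) hold for some $j<k$, and let $s=s_{j+1} \geq 2r$.
Apply Lemma \ref{lem:step} to $(Q_1,\dots,Q_j)$, $\PP_j$ and $s$ to obtain a path $Q$ and a family $\PP_{j+1}$.
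Statement 1 of that lemma gives (ii) for $j+1$.

\claim{1} $Q$ and all members of $\PP_{j+1}$ are at distance greater than $s$ from $Z_j$.

\claimpf{1}
Suppose that a vertex $y$ of one of these paths is within distance $s$ of $Z_j$.
Then $y \in \Nb{s}{H_j}$, so $y$ is within distance $(b_j-1)s$ of a member of $\PP_j$ by Statement 3 of Lemma \ref{lem:step}.
This member is within distance $b_js=s_j$ of $Z_j$, contradicting (iii).
$\Box$

\medskip

By Lemma \ref{lem:straighten}, there is an $X$-$Y$ path $Q_{j+1}$ such that $(Q_1,\dots,Q_{j+1})$ is $2r$-straight and $Q_{j+1} \cap \Nb{2r}{H_j} \subseteq Q$.
Then $Z_{j+1} \subseteq Z_j \cup (Q \cap \Nb{s}{H_j})$.
So (iii) for $j+1$ follows from Claim 1 and Statement 2 of Lemma \ref{lem:step}.

Suppose that a ball of radius $r$ meets $Q_i$, $Q_{i'}$ and $Q_{j+1}$, where $i<i' \leq j$.
Its vertices on $Q_{i'}$ belong to $Z_j$.
Its vertices on $Q_{j+1}$ belong to $\Nb{2r}{H_j}$, and hence to $Q$.
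So $\dist(Q,Z_j) \leq 2r \leq s$, contradicting Claim 1.
This proves (i) for $j+1$.

Finally, (i) for $j=k$ is the first outcome of the theorem.
\enspace\vrule height5pt depth0pt width5pt

\subsection{Length spaces}

\noindent{\bf Proof of Corollary \ref{cor:length}.}
Let $(W,d)$ be the length space.
Let $G$ be the graph with vertex-set $W$ in which distinct points $x,y$ are adjacent if $d(x,y)<r$.
Apply Theorem \ref{thm:main} to $G$ with radius $2$.

In the first outcome, turn each $Q_i$ into a curve by replacing every edge by a curve of length less than $r$ between its ends.
If this curve meets the closed ball of radius $r$ centered at $x$, then $d(x,v)<2r$ for some vertex $v$ of $Q_i$.
The midpoint of a curve of length less than $2r$ from $x$ to $v$ shows that $\dist_G(x,v) \leq 2$.
So this happens for at most two indices $i$.

In the second outcome, note that every curve from $X$ to $Y$ contains the vertex-set of an $X$-$Y$ path of $G$, by uniform continuity.
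So the curve meets one of the given balls of radius $2c_k$ in $G$.
Each of these is contained in a closed ball of radius $2c_kr$ in $(W,d)$.
\enspace\vrule height5pt depth0pt width5pt

\section{The radius must grow with the number of paths} \label{sec:lower}

We use the existence of hypergraphs of large girth and large chromatic number.

\begin{theorem}[Erd\H{o}s and Hajnal \cite{eh}] \label{thm:eh}
For any $u,\chi,\ell \in \NN$ with $u \geq 2$, there is a finite hypergraph whose hyperedges have size $u$, such that its vertex-hyperedge incidence graph has no cycle of length at most $2\ell$, and every coloring of its vertices with $\chi$ colors has a monochromatic hyperedge.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{thm:lower}.}
We construct graphs $G_0,\dots,G_\ell$.
Each has a sequence of disjoint \emph{columns}, which are sets of $2m+1$ vertices.
The vertices in the columns have \emph{level} $0$.
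For any two consecutive columns, every vertex of one is joined to every vertex of the other by a \emph{long path}.
This is a path of length $2\ell+1$ whose internal vertices have degree two and have no level.

Let $G_0$ be a single column with no edges.
Assume that $G_h$ is defined, and let $L$ be the set of its vertices of level $h$.
Let $\K$ be given by Theorem \ref{thm:eh} for $u=3|L|^3$, $\chi=(2h+3)^3|L|^3$ and $\ell$.
Take disjoint copies $G_h^v$ of $G_h$, one for each vertex $v$ of $\K$.
Arrange them in a row, and join the last column of each copy to the first column of the next by long paths.
Divide every hyperedge of $\K$ into disjoint ordered triples, one for each element of $L^3$.
For the triple $(v_1,v_2,v_3)$ assigned to $(a_1,a_2,a_3) \in L^3$, add a new vertex of level $h+1$ adjacent to the copy of $a_i$ in $G_h^{v_i}$ for each $i \in [3]$.
This defines $G_{h+1}$.

Let $G^*$ be obtained from $G_\ell$ by adding a vertex $z$ of level $\ell+1$ adjacent to all vertices of level $\ell$.
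Let $X$ and $Y$ be its first and last column.
Let $G$ be obtained from $G^*$ by replacing every edge by a path of length $r$.

\claim{1} Let $0 \leq h \leq \ell$. Among any $2h+1$ paths in $G_h$ from the first column to the last that contain no vertex of level $h$, some three meet a common ball of radius $1$ in $G_h$.

\claimpf{1}
For $h=0$ there are no such paths.
Assume that the claim holds for some $h<\ell$, and let $P_1,\dots,P_{2h+3}$ be paths in $G_{h+1}$ from the first column to the last with no vertex of level $h+1$.
Each $P_i$ has a subpath in each copy $G_h^v$ from its first column to its last.
By the inductive hypothesis, we may assume that for every $v$, at least three of the paths contain a vertex of level $h$ in $G_h^v$.
Color $v$ with the indices of three such paths and the three corresponding elements of $L$.
Some hyperedge of $\K$ is monochromatic, and one of the vertices of level $h+1$ added for it has a neighbor on each of these three paths.
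$\Box$

\medskip

Consider any $2\ell+3$ $X$-$Y$ paths in $G^*$.
If three of them contain $z$ or a vertex of level $\ell$, then they meet the ball of radius $1$ centered at $z$.
Otherwise Claim 1 applies to $2\ell+1$ of them.
The $X$-$Y$ paths of $G$ are the subdivisions of those of $G^*$, so the first assertion of the theorem follows.

\claim{2} Any two vertices in the same column are at distance greater than $2\ell$ in $G^*$.

\claimpf{2}
Suppose that a path $P$ of length at most $2\ell$ joins them.
Then $P$ uses no edge of a long path.
All other edges join consecutive levels, so $P$ avoids $z$.
Let $h+1 \geq 1$ be the largest level on $P$.
Then $P$ lies in one copy of $G_{h+1}$, and it starts and ends in the same copy of $G_h$.
It has at most $\ell$ vertices of level $h+1$, and each of them leads from one copy of $G_h$ to a different copy indexed by a vertex of the same hyperedge.
Two vertices of level $h+1$ with neighbors in the same copy of $G_h$ come from different hyperedges.
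So $P$ gives a closed walk of positive length at most $2\ell$ in the incidence graph of $\K$ in which no two consecutive edges are equal.
Its edges contain a cycle of length at most $2\ell$, a contradiction.
$\Box$

\medskip

Now take at most $m$ balls of radius at most $\ell r$ in $G$.
Discard every vertex of a column that lies in one of the balls.
For each ball centered at an internal vertex of a subdivided long path, also discard one end of that path.
By Claim 2, at most $2m$ vertices of each column are discarded, so we can choose a remaining vertex in each column.
A ball that meets a subdivided long path contains one of its ends or is centered at one of its internal vertices.
Hence the subdivided long paths between consecutive chosen vertices form an $X$-$Y$ path that avoids all the balls.
\enspace\vrule height5pt depth0pt width5pt

\section{Concluding remarks} \label{sec:conclusion}

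Our bounds are far from the known lower bounds.
Disjoint unions of paths show that the number of balls must be at least linear in $k$, and Theorem \ref{thm:lower} shows the same for $c_k$.
The double exponential in Theorem \ref{thm:main} arises because Claim 4 in the proof of Lemma \ref{lem:step} needs one path that avoids $n$ separators of size $n$, so each new path squares the required size of the reserve.
Our value of $c_k$ is much larger still.

\begin{question}
Does Theorem \ref{thm:main} hold with $O(k)$ balls? Does it hold with balls of radius $O(kr)$?
\end{question}

An $X$-$Y$ path is a rooted model of $K_2$.
Rooted subdivisions of every graph have the half-integral Erd\H{o}s-P\'{o}sa property \cite{liu_half}.
In the coarse setting, fat cycles have the Erd\H{o}s-P\'{o}sa property for far apart packings \cite{abbd}, but fat models of some planar graphs do not \cite{ad}.
It is natural to ask whether the relaxation used in this paper removes this obstruction too.
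We refer to \cite{gp} for the definition of fat minor models.

\begin{question}
Let $H$ be a finite graph.
Are there functions $f$ and $g$ such that for all $k,r \in \NN$, every graph has either $k$ $r$-fat models of $H$ no three of which meet a common ball of radius $r$, or an $(f(k,r),g(k,r))$-centered set meeting all $g(k,r)$-fat models of $H$?
\end{question}

\end{document}
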